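\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=16.1cm,centering]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sech}{sech}
\let\div\relax
\DeclareMathOperator{\div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\F}{\mathscr{F}}
\renewcommand{\H}{\mathscr{H}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qb}{\Q_{\mathrm{bd}}}
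\newcommand{\Mb}{\M_{\mathrm{bd}}}
\newcommand{\nb}{\n_{\mathrm{bd}}}
\newcommand{\Sing}{\mathfrak{S}_\star}
\newcommand{\dens}{\mathfrak{v}_\star}
\newcommand{\sB}{\sigma_\beta^{\mathrm{B}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\csubset}{\subset\!\subset}
\newcommand{\mres}{\mathbin{\llcorner}}

\title{Ferronematics: the sharp coupling threshold\\ for integrality of the limiting interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study critical points of a two-dimensional model for ferronematics, in which a $\Q$-tensor and a magnetisation field interact with strength $\beta>0$. As a small parameter tends to zero, the magnetic energy concentrates on a rectifiable $1$-varifold. Dipasquale and Tonegawa showed that this varifold, divided by an explicit constant, is integral if $\sqrt2\beta>1$, and asked what happens for weaker coupling. We prove that their conclusion holds for all admissible sequences of critical points if and only if $\sqrt2\beta\ge 1/3$. In that range the energy is also asymptotically equipartitioned. Below the threshold integrality fails even for minimisers, whose density we compute. The main tool is the determinant of the stress-energy tensor, which is a null Lagrangian and, above the threshold, is coercive up to a divergence.
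\end{abstract}

\section*{Introduction}

For the scalar Allen-Cahn equation, critical points of bounded energy concentrate on an interface whose density is an integer multiple of the energy of one transition layer. This is a theorem of Hutchinson and Tonegawa~\cite{HT}, extended to equations with a forcing term in~\cite{RS,NT}. Its proof goes back to Modica's gradient bound~\cite{Modica}, which leads to equipartition between the gradient and the potential energy. For systems, Modica's bound can fail~\cite{Smyrnelis}. Bethuel~\cite{B} showed that in the plane the potential energy still concentrates on a stationary varifold. However, its density need not be quantised, and Bethuel, Liu and Oliver-Bonafoux~\cite{BLO} have constructed periodic layers that violate equipartition. Integrality for a system therefore depends on the potential.

\vskip5pt

We consider this question for the model of ferronematic films introduced in~\cite{Bisht} and analysed in~\cite{CMSW,CDS1,CDS2,DT}. Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected domain. The unknowns are a field $\Q$ of symmetric, trace-free $2\times2$ matrices and a field $\M\colon\Omega\to\R^2$. Their energy is
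\begin{gather*}
 \F_\eps(\Q,\M):=\int_\Omega\Big\{\frac12|\nabla\Q|^2+\frac\eps2|\nabla\M|^2+\frac1{\eps^2}f_\eps(\Q,\M)\Big\}\,\d x,\\
 f_\eps(\Q,\M):=\frac14(|\Q|^2-1)^2+\frac\eps4(|\M|^2-1)^2-\eps\beta\,\Q\M\cdot\M+\kappa_\eps,
\end{gather*}
where $\beta>0$ and the constant $\kappa_\eps$ is fixed by $\inf f_\eps=0$. Critical points solve
\begin{equation}\label{eq:EL}
\begin{aligned}
 \eps^2\Delta\Q&=(|\Q|^2-1)\Q-\eps\beta\big(\M\otimes\M-\tfrac12|\M|^2\I\big),\\
 \eps^2\Delta\M&=(|\M|^2-1)\M-2\beta\,\Q\M .
\end{aligned}
\end{equation}
Set $a:=(1+\sqrt2\beta)^{1/2}$. Given $\nb\in C^1(\partial\Omega,\mathbb S^1)$, we prescribe $\Q=\Qb:=\sqrt2(\nb\otimes\nb-\I/2)$ on $\partial\Omega$, together with either $\M=a\,\nb$ (\emph{Dirichlet conditions}) or $\partial_\nu\M=0$ (\emph{mixed conditions}). A sequence $(\Q_\eps,\M_\eps)$ of such critical points, with $\eps\to0$, is called \emph{admissible} if
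\[
 \sup_\eps\ \frac1{\eps^2}\int_\Omega f_\eps(\Q_\eps,\M_\eps)\,\d x<+\infty .
\]
These are the assumptions of~\cite{CDS1,CDS2,DT}. The relevant densities are
\[
 \nu_\eps:=\frac\eps2|\nabla\M_\eps|^2+\frac{f_\eps(\Q_\eps,\M_\eps)}{\eps^2},\qquad
 \mu_\eps:=\frac{\frac12|\nabla\Q_\eps|^2+\nu_\eps}{|\log\eps|},\qquad
 \zeta_\eps:=\frac{V(\M_\eps)}\eps,
\]
where $V(\M):=\eps^{-1}\big(f_\eps(\Q_\eps,\M)-\min_{y}f_\eps(\Q_\eps,y)\big)$. Note that $0\le\zeta_\eps\le\eps^{-2}f_\eps$. The following results of Canevari, Dipasquale and Stroffolini are our starting point.

\setcounter{mainthm}{-1}
\begin{mainthm}[{\cite[Theorem~A]{CDS1}, \cite[Theorem~B]{CDS2}}]\label{thm:CDS}
Every admissible sequence has a subsequence along which $\mu_\eps,\nu_\eps,\zeta_\eps$ converge weakly$^*$ to finite measures $\mu_\star,\nu_\star,\zeta_\star$, and the following hold.
\begin{enumerate}[(i)]
\item The set $\spt\mu_\star$ is finite. For all $p<\infty$, $\Q_\eps\to\Q_\star$ in $W^{1,p}_{\rm loc}(\Omega\setminus\spt\mu_\star)$ and $\M_\eps\to\M_\star$ in $L^p(\Omega)$. Almost everywhere, $|\M_\star|=a$ and $\Q_\star=\sqrt2(a^{-2}\M_\star\otimes\M_\star-\I/2)$. Moreover, $\div(\Q_\star\times\nabla\Q_\star)=0$ in $\Omega$.
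\item The set $\Sing:=\spt\nu_\star\setminus\spt\mu_\star$ is $\H^1$-rectifiable, and $\zeta_\star=\dens\,\H^1\mres\Sing$ with $\dens>0$. Near $\H^1$-almost every point of $\Sing$, this set is a single open segment on which $\dens$ is constant. We call such points \emph{regular}.
\item $\M_\eps\to\M_\star$ locally uniformly in $\Omega\setminus(\spt\mu_\star\cup\Sing)$.
\end{enumerate}
\end{mainthm}

We always work along such a subsequence, and we write $\mathbb V_\star$ for the varifold carried by $\Sing$ with density $\dens$. Dipasquale and Tonegawa~\cite{DT} proved that $\sigma_\beta^{-1}\mathbb V_\star$ is integral when $\sqrt2\beta>1$, where
\[
 \sigma_\beta:=\frac{\sqrt2}3\,(1+\sqrt2\beta)^{3/2}.
\]
They left open the range $\sqrt2\beta\le1$, and in particular whether integrality is lost below some threshold. Our two theorems answer this question. In the first, $\m_\eps$ denotes a unit eigenvector of $\Q_\eps$ for its negative eigenvalue; its sign plays no role.

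\begin{mainthm}\label{thm:main}
Assume $\sqrt2\beta\ge1/3$. For every admissible sequence, the varifold $\sigma_\beta^{-1}\mathbb V_\star$ is integral. More precisely, at every regular point $\dens/\sigma_\beta$ is a positive integer, which is odd if and only if $\M_\star$ jumps across $\Sing$. In addition, for every compact set $K\subset\Omega\setminus\spt\mu_\star$,
\begin{equation}\label{eq:equip}
 \int_K\Big\{\Big|\frac\eps2|\nabla\M_\eps|^2-\zeta_\eps\Big|+\eps|\nabla(\M_\eps\cdot\m_\eps)|^2+\frac{(\M_\eps\cdot\m_\eps)^2}\eps\Big\}\,\d x\longrightarrow0 .
\end{equation}
\end{mainthm}

\begin{mainthm}\label{thm:sharp}
Assume $0<\sqrt2\beta<1/3$, and let
\[
 \sB:=\frac{\sqrt2}3\,(\sqrt2\beta)^{1/2}\,(3-\sqrt2\beta),\qquad\text{so that}\quad 0<\sB<\sigma_\beta .
\]
\begin{enumerate}[(i)]
\item For every admissible sequence of minimisers, $\dens=\sB$ at all regular points.
\item Let $\Omega$ be the unit disc, with mixed conditions and $\nb\equiv\e_1$, and let $D$ be its horizontal diameter. There is an admissible sequence with $\zeta_\star=\sB\,\H^1\mres D$, and another with $\zeta_\star=\sigma_\beta\,\H^1\mres D$.
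\end{enumerate}
\end{mainthm}

Thus \emph{$\sigma_\beta^{-1}\mathbb V_\star$ is integral for all admissible sequences if and only if $\sqrt2\beta\ge1/3$}. The failure also occurs under Dirichlet conditions (Remark~\ref{rk:dirichlet}). The ratio $\sB/\sigma_\beta$ is strictly increasing in $\beta$, hence irrational for all but countably many $\beta$ below the threshold. For those $\beta$, no other normalising constant restores integrality. We do not determine all the densities that occur below the threshold.

The value $1/3$ has a classical meaning. At the scale $\eps$, the magnetisation solves an anisotropic Ginzburg-Landau system with a parameter $\lambda=4\sqrt2\beta/(1+\sqrt2\beta)$. This system has a scalar layer, the \emph{Ising wall}. Bulaevskii and Ginzburg~\cite{BG} found that for $\lambda<1$, that is for $\sqrt2\beta<1/3$, it also has a cheaper two-component layer, the \emph{Bloch wall}. Theorem~\ref{thm:sharp} carries this one-dimensional fact over to $\F_\eps$. The difficulty lies in Theorem~\ref{thm:main}, which concerns arbitrary critical points, with any number of layers and no stability assumption.

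The argument of~\cite{DT} uses that, for $\lambda>2$, the equation for $\M_\eps\cdot\m_\eps$ has a positive zeroth-order coefficient. This gives a power rate of decay and reduces the problem to the scalar theorem of~\cite{NT}. For $\lambda<2$ the coefficient has no sign, and there are entire solutions whose transverse component is non-zero. We use instead the determinant of the stress-energy tensor. In the plane, the determinant of a divergence-free tensor is a Jacobian, so its averages are of lower order (Lemma~\ref{lemma:det}). On the other hand, for $\lambda\ge1$ it controls both the transverse component and the discrepancy, up to a divergence (Proposition~\ref{prop:key}). This yields~\eqref{eq:equip}, without a rate, and integrality follows by slicing.

Determinants of divergence-free tensors are central to Serre's compensated integrability~\cite{Serre}, which concerns positive tensors; no positivity is available here. Our auxiliary pointwise bounds use the $P$-function method of~\cite{Modica,Smyrnelis}, and the final counting of layers follows the scalar theory~\cite{HT,NT}.

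\subsection*{Plan of the paper}
Section~\ref{sec:prelim} compares $\M_\eps$ with solutions of the model system, for any $\beta>0$. Section~\ref{sec:entire} contains the main inequality for entire solutions. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{sec:main} and~\ref{sec:sharp}.

\numberwithin{equation}{section}

\section{Preliminary results}\label{sec:prelim}

\subsection{The model system}
We set
\[
 \lambda:=\frac{4\sqrt2\beta}{a^2},\qquad \delta:=\frac{\sqrt2\,\eps}{a},\qquad c_\beta:=\frac{a^3}{2\sqrt2}=\frac34\sigma_\beta,\qquad W(v):=(1-|v|^2)^2+\lambda v_2^2 .
\]
The potential $W$ vanishes only at $\pm\e_1$, and both zeros are non-degenerate. The model system is $\Delta U=\frac12\nabla W(U)$, that is,
\begin{equation}\label{eq:model}
 \Delta U_1=-2ZU_1,\qquad \Delta U_2=(\lambda-2Z)U_2,\qquad\text{where } Z:=1-|U|^2 .
\end{equation}
For a map $U$ from a planar domain to $\R^2$, let $(\nabla U\odot\nabla U)_{ij}:=\partial_iU\cdot\partial_jU$ and
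\[
 e(U):=|\nabla U|^2+W(U),\qquad T(U):=e(U)\,\I-2\,\nabla U\odot\nabla U .
\]

\subsection{The map $v_\eps$}
Fix an admissible sequence and a ball $B\csubset\Omega\setminus\spt\mu_\star$, and write $\rho_\eps:=|\Q_\eps|$. Besides Theorem~\ref{thm:CDS}, we use the bounds
\begin{equation}\label{eq:known}
 \|\Q_\eps\|_{L^\infty(\Omega)}+\|\M_\eps\|_{L^\infty(\Omega)}+\|\nu_\eps\|_{L^1(\Omega)}+\|\nabla\Q_\eps\|_{L^4(B)}+\Big\|\frac{\rho_\eps-1}\eps\Big\|_{L^4(B)}\le C
\end{equation}
from~\cite{CDS1} (see Lemma~1.6, Remark~3 and Proposition~2.6 there). Constants never depend on $\eps$.

By Theorem~\ref{thm:CDS}(i), $\Q_\eps\to\Q_\star$ uniformly near $\overline B$. For small $\eps$ we can therefore write
\[
 \Q_\eps=\frac{\rho_\eps}{\sqrt2}(\n_\eps\otimes\n_\eps-\m_\eps\otimes\m_\eps),\qquad \n_\eps=(\cos\varphi_\eps,\sin\varphi_\eps),\qquad\m_\eps=\n_\eps^\perp,
\]
where $\varphi_\eps$ is smooth, converges uniformly, and $\|\nabla\varphi_\eps\|_{L^4(B)}\le C$. As in~\cite{CMSW}, we express $\M_\eps$ in this frame:
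\[
 v_\eps:=a^{-1}(\M_\eps\cdot\n_\eps,\ \M_\eps\cdot\m_\eps).
\]
Then $v_\eps\to v_\star$ in $L^1(B)$ and locally uniformly in $B\setminus\Sing$, where $v_\star$ takes values in $\{\pm\e_1\}$. We usually drop the subscript and write $v=(v_1,v_2)$. We also set
\[
 e_\eps:=\delta|\nabla v|^2+\delta^{-1}W(v),\qquad T_\eps:=e_\eps\I-2\delta\,\nabla v\odot\nabla v .
\]
By~\cite[Lemma~3.1]{CMSW}, $\kappa_\eps=\frac12(\beta^2+\sqrt2\beta)\eps+\kappa_\star^2\eps^2+\mathrm o(\eps^2)$ with $\kappa_\star:=\beta a^2/(2\sqrt2)$. Substitution gives the following identities, valid for any pair $(\Q_\eps,\M)$ written in this way:
\begin{gather}
 \frac{f_\eps}{\eps^2}=c_\beta\frac{W(v)}\delta+\frac{(\rho_\eps^2-1)^2}{4\eps^2}-2\kappa_\star\frac{\rho_\eps-1}\eps(v_1^2-v_2^2)+\kappa_\star^2+\mathrm o(1),\label{eq:f}\\
 V(\M)=\frac14\big(a^2|v|^2-1-\sqrt2\beta\rho_\eps\big)^2+\sqrt2\beta\rho_\eps a^2v_2^2 .\label{eq:V}
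\end{gather}

\begin{lemma}\label{lemma:red}
The following statements hold.
\begin{enumerate}[(i)]
\item For any points $x_\eps\in\overline B$, a subsequence of $v_\eps(x_\eps+\delta\,\cdot)$ converges in $C^1_{\rm loc}(\R^2)$ to a bounded entire solution of~\eqref{eq:model}. In particular, $|v|+\delta|\nabla v|\le C$ in $B$.
\item We have $\int_Be_\eps\le C$ and
\[
 \frac\eps2|\nabla\M_\eps|^2-c_\beta\,\delta|\nabla v|^2\to0,\qquad \frac{V(\M_\eps)}\eps-c_\beta\frac{W(v)}\delta\to0\qquad\text{in }L^1(B).
\]
The same limits hold for $\widetilde\M:=a(\tilde v_1\n_\eps+\tilde v_2\m_\eps)$ and $\tilde v$, whenever the maps $\tilde v$ are uniformly bounded and $\int_B(\delta|\nabla\tilde v|^2+\delta^{-1}W(\tilde v))\le C$.
\item There are smooth matrix fields $\TT_\eps$ with $\div\TT_\eps=0$ and $\|\TT_\eps-T_\eps\|_{L^2(B)}\le C$.
\item For every $\xi\in C^1_c(B,\R^2)$,
\[
 \Big|\int_B\Big\{\delta\,\nabla v:\nabla\xi+\frac1{2\delta}\nabla W(v)\cdot\xi\Big\}\Big|\le C\big(\|\xi\|_{L^2}+\delta\|\nabla\xi\|_{L^2}\big).
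\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:EL} and~\eqref{eq:known}, the rescalings of $\Q_\eps$ and $\M_\eps$ are bounded and have bounded Laplacians, so they are precompact in $C^1_{\rm loc}$. Since $\Q_\eps$ converges uniformly, its rescalings tend to a constant of norm one, and the rescaled frames tend to a constant frame in $C^1_{\rm loc}$. In that frame, the limit of the second equation in~\eqref{eq:EL} is~\eqref{eq:model}.

(ii) In the frame $(\n_\eps,\m_\eps)$, the components of $\partial_j\M_\eps$ are
\begin{equation}\label{eq:frame}
 a\,(\partial_jv+v^\perp\partial_j\varphi_\eps).
\end{equation}
The energy bound follows from this, \eqref{eq:known} and~\eqref{eq:f}. Since $\eps a^2/2=c_\beta\delta$, the first difference is bounded by $C\eps(|\nabla v||\nabla\varphi_\eps|+|\nabla\varphi_\eps|^2)$. By~\eqref{eq:V}, the second is bounded by $C\eps^{-1}|\rho_\eps-1|(\sqrt{W(v)}+|\rho_\eps-1|)$. Both are $\mathrm O(\eps^{1/2})$ in $L^1(B)$. The same computation applies to $\tilde v$.

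(iii) By~\eqref{eq:EL}, the full stress-energy tensor
\[
 c_\beta\TT_\eps:=\big(\tfrac12|\nabla\Q_\eps|^2+\nu_\eps\big)\I-\nabla\Q_\eps\odot\nabla\Q_\eps-\eps\,\nabla\M_\eps\odot\nabla\M_\eps
\]
is divergence-free. By~\eqref{eq:f}, \eqref{eq:frame} and (i), we have $|\TT_\eps-T_\eps|\le C(1+|\nabla\Q_\eps|^2+\eps^{-2}(\rho_\eps-1)^2)$, which is bounded in $L^2(B)$.

(iv) Test the second equation in~\eqref{eq:EL} with $\xi_1\n_\eps+\xi_2\m_\eps$. After normalisation, the terms that involve $\nabla\varphi_\eps$ or $\rho_\eps-1$ are bounded by $C(|\nabla\varphi_\eps|+\eps^{-1}|\rho_\eps-1|)(|\xi|+\delta|\nabla\xi|)$.
\end{proof}

Since $\frac\eps2|\nabla\M_\eps|^2+\zeta_\eps\le\nu_\eps$, item (ii) also shows that $e_\eps\to0$ in $L^1_{\rm loc}(B\setminus\Sing)$.

\subsection{The energy near the wells}
Let $d(v):=\dist(v,\{\pm\e_1\})$.

\begin{lemma}\label{lemma:tail}
For every compact set $K\subset B$,
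$\displaystyle\ \lim_{\eta\to0}\limsup_{\eps\to0}\int_{K\cap\{d(v)<\eta\}}e_\eps=0$.
\end{lemma}

\begin{proof}
Take $\chi\in C^\infty_c(B,[0,1])$ with $\chi=1$ on $K$, and a smooth $\varrho\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\eta$, let
\[
 \Lambda(v):=\sum_\pm\varrho(|v\mp\e_1|/\eta)\,(v\mp\e_1).
\]
Then $|\nabla\Lambda|\le C_1$ independently of $\eta$. By non-degeneracy of the wells, $\nabla W\cdot\Lambda\ge0$ everywhere and $\nabla W\cdot\Lambda\ge W$ on $\{d<\eta\}$. The map $\xi=\chi\Lambda(v)$ satisfies $\|\xi\|_{L^2}+\delta\|\nabla\xi\|_{L^2}\le C\delta^{1/2}$. Lemma~\ref{lemma:red}(iv) therefore gives
\[
 \frac12\int_{\{d(v)<\eta\}}\chi e_\eps\le C_1\int_{\{\eta\le d(v)<2\eta\}}\chi e_\eps+\mathrm o(1).
\]
Add $C_1\int_{\{d(v)<\eta\}}\chi e_\eps$ to both sides. The bounded, monotone function $\omega(\eta):=\limsup_\eps\int_{\{d(v)<\eta\}}\chi e_\eps$ then satisfies $\omega(\eta)\le\frac{2C_1}{2C_1+1}\,\omega(2\eta)$, so it tends to zero with $\eta$.
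\end{proof}

\subsection{The determinant of the stress-energy tensor}
The natural size of $\int|\det T_\eps|$ is $\delta^{-1}$. The next lemma shows that a cancellation takes place.

\begin{lemma}\label{lemma:det}
For every $\chi\in C^1_c(B)$, $\ \big|\int_B\chi\det T_\eps\big|\le C\delta^{-1/2}\|\chi\|_{C^1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:red}, both $T_\eps$ and $\TT_\eps$ are bounded by $C$ in $L^1(B)$ and by $C\delta^{-1/2}$ in $L^2(B)$. Also $\|\det\TT_\eps-\det T_\eps\|_{L^1(B)}\le C\delta^{-1/2}$. The rows of $\TT_\eps$ are rotated gradients of functions $\Psi_1,\Psi_2$ with zero mean, and
\[
 \det\TT_\eps=\partial_1(\Psi_1\partial_2\Psi_2)-\partial_2(\Psi_1\partial_1\Psi_2).
\]
The Sobolev-Poincar\'e inequality gives $\|\Psi_1\|_{L^2}\le C\|\TT_\eps\|_{L^1}\le C$. An integration by parts completes the proof.
\end{proof}

\section{Entire solutions in the regime $\sqrt2\beta\ge1/3$}\label{sec:decay}\label{sec:entire}

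In this section $\sqrt2\beta\ge1/3$, which means $\lambda\ge1$. Define
\[
 G(U):=U_2^4+\big(|\nabla U_1|^2-(1-U_1^2)^2\big)^2 .
\]

\begin{prop}\label{prop:key}
There are constants $c_0,C_0>0$ such that, for every bounded solution $U\colon\R^2\to\R^2$ of~\eqref{eq:model} and every compactly supported Lipschitz function $\theta\ge0$,
\begin{equation}\label{eq:key}
 c_0\int\theta\,G(U)\le\int\theta\det T(U)+C_0\int|\nabla\theta|\,e(U).
\end{equation}
\end{prop}

We first prove two pointwise estimates. Throughout, $U$ is a bounded entire solution. By elliptic regularity, all its derivatives are bounded.

\begin{lemma}\label{lemma:P1}
Let $R:=1-U_1^2-2U_2^2$. Then $R\ge0$ and $\Gamma:=|\nabla U_1|^2+\frac52|\nabla U_2|^2\le2R$.
\end{lemma}

\begin{proof}
From~\eqref{eq:model}, $\lambda\ge1$ and $Z=R+U_2^2$ we obtain
\begin{equation}\label{eq:R}
 -\Delta R\ge2|\nabla U_1|^2+4|\nabla U_2|^2-4|U|^2R .
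\end{equation}
Thus $P:=-R$ satisfies $\Delta P\ge4|U|^2P$. Suppose that $\sup P>0$. Replacing $U$ by a limit of its translates, we may assume that the supremum is attained. By the strong maximum principle, $P$ is constant near the maximum point. Hence $U\equiv0$ there, which gives $P<0$, a contradiction. So $R\ge0$, and in particular $U_2^2\le1/2$.

Let $Y_i:=U_i\nabla U_i$, so that $\nabla Z=-2(Y_1+Y_2)$. Differentiating~\eqref{eq:model}, we find
\[
 \tfrac12\Delta\Gamma\ge-2Z\Gamma+\tfrac52|\nabla U_2|^2+4\big(Y_1+\tfrac52Y_2\big)\cdot(Y_1+Y_2).
\]
The last term equals $|2Y_1+\frac72Y_2|^2-\frac94|Y_2|^2\ge-\frac98|\nabla U_2|^2$. Hence $\frac12\Delta\Gamma\ge-2Z\Gamma+|\nabla U_2|^2$. Adding~\eqref{eq:R}, we see that $P:=\Gamma-2R$ also satisfies $\Delta P\ge4|U|^2P$. The same argument gives $P\le0$.
\end{proof}

Proposition~\ref{prop:key} is trivial for $U\equiv\pm\e_1$, so we exclude these solutions from now on. Since $0\le Z\le1-U_1^2$, the non-negative functions $1\pm U_1$ satisfy $|\Delta(1\pm U_1)|\le4(1\pm U_1)$. By Harnack's inequality and the interior gradient estimate, $|U_1|<1$ and $|\nabla U_1|\le C(1-U_1^2)$. We may therefore define $\psi$ and $w$ by
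\[
 U_1=\tanh\psi,\qquad U_2=w\sech\psi .
\]
We use the following abbreviations:
\begin{gather*}
 t:=\tanh\psi,\qquad\tau:=t^2,\qquad\Phi:=1-\tau,\qquad s:=w^2,\qquad p:=|\nabla\psi|,\\
 q:=p^2-1+s,\qquad n:=|\nabla w|^2,\qquad m:=tw\,\nabla w\cdot\nabla\psi .
\end{gather*}
Note that
\[
 \nabla\Phi=-2t\Phi\nabla\psi,\qquad\nabla U_1=\Phi\nabla\psi,\qquad\nabla U_2=\Phi^{1/2}(\nabla w-tw\nabla\psi),\qquad Z=\Phi(1-s).
\]
The system~\eqref{eq:model} becomes
\begin{equation}\label{eq:psiw}
 \Delta\psi=2tq,\qquad \div(\Phi\nabla w)=\Phi w\,(\lambda-1+q+s),
\end{equation}
and Lemma~\ref{lemma:P1} reads
\begin{equation}\label{eq:P1}
 s\le\tfrac12,\qquad \Phi p^2+\tfrac52|\nabla w-tw\nabla\psi|^2\le2-4s .
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
 m^2\le\tau sp^2n,\qquad |D^2\psi|^2\ge\tfrac12(\Delta\psi)^2=2\tau q^2 .
\end{equation}
We have seen that $p\le C$, so $|\nabla w|\le C$ by~\eqref{eq:P1}. Interior $C^{1,\alpha}$ and Schauder estimates for the first equation in~\eqref{eq:psiw} then give $|D^2\psi|\le C$. These constants do not depend on $U$.

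\begin{lemma}\label{lemma:P2}
We have $p^2+\frac32s\le\frac{13}{12}$.
\end{lemma}

\begin{proof}
Let $P:=p^2+\frac32s-1=q+\frac12s$ and $\mathcal L:=\Delta-4t\nabla\psi\cdot\nabla$. From~\eqref{eq:psiw},
\[
 \Delta p^2=2|D^2\psi|^2+4\Phi p^2q+4t\nabla\psi\cdot\nabla q,\qquad \Delta s=2n+4m+2s(\lambda-1+q+s).
\]
Since $t\nabla\psi\cdot\nabla s=2m$, it follows that
\[
 \mathcal LP\ge2|D^2\psi|^2+4\Phi p^2q+3n+2m+3s(q+s).
\]
By~\eqref{eq:CS}, $2|D^2\psi|^2\ge4\tau q^2$ and $3n+2m\ge-\frac13\tau sp^2$. We substitute $q=P-\frac12s$ and $p^2=1+P-\frac32s$, use $\tau+\Phi=1$, and minimise in $s$:
\begin{align*}
 \mathcal LP&\ge\tau\Big[4P^2-\tfrac13(1+4P)s+3s^2\Big]+\Phi\Big[4P(1+P)-(2+5P)s+\tfrac92s^2\Big]\\
 &\ge\tau\Big[4P^2-\frac{(1+4P)^2}{108}\Big]+\Phi\,\frac{47P^2+52P-4}{18}.
\end{align*}
Hence $\mathcal LP\ge P^2$ wherever $P\ge1/12$. Now $P$ and $t\nabla\psi$ are bounded. At a maximum point of $P-\eta\sqrt{1+|x|^2}$ we therefore have $\mathcal LP\le C\eta$, and the values of $P$ at these points tend to $\sup P$ as $\eta\to0$. This excludes $\sup P>1/12$.
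\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We construct a vector field $\X$ such that
\begin{equation}\label{eq:goal}
 \det T(U)+\div\X\ge c\,\Phi^2(q^2+s^2),\qquad|\X|\le C\Phi^2 .
\end{equation}
This implies~\eqref{eq:key} after an integration by parts. Indeed,
\[
 G(U)=\Phi^2s^2+\Phi^4(q-s)^2\le3\Phi^2(q^2+s^2),\qquad\Phi^2\le4Z^2\le4e(U).
\]

\setcounter{step}{0}
\begin{step}[The determinant]
Let $r:=\Phi+\tau s$. Then
\[
 |\nabla U|^2=\Phi\,(rp^2+n-2m),\qquad W(U)\ge Z^2+U_2^2=\Phi\,\big(r(1-s)+s^2\big).
\]
Since $\det T(U)=W(U)^2-|\nabla U|^4+4(\det\nabla U)^2$, we get
\begin{equation}\label{eq:I0}
 \Phi^{-2}\det T(U)\ge\big(r(1-s)+s^2\big)^2-(rp^2+n-2m)^2 .
\end{equation}
\end{step}

\begin{step}[The vector field]
Let $g:=\frac23\Phi^2+\frac29\Phi^3$, regarded as a function of $\psi$. It satisfies
\[
 g'=-\tfrac43t\Phi^2(2+\Phi),\qquad g'+4tg=-\tfrac49t\Phi^3,\qquad g''+4tg'=-4\Phi^4 .
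\]
Let $H:=\frac43(1+\Phi)+2\tau s$, and define $\X:=\X_1+\X_2$ by
\[
 \X_1:=g\,\big(D^2\psi\,\nabla\psi-\Delta\psi\,\nabla\psi\big)-\tfrac12g'q\,\nabla\psi,\qquad \X_2:=\Phi^2Hw\,\nabla w .
\]
The bounds that precede Lemma~\ref{lemma:P2} give $|\X|\le C\Phi^2$. We have
\[
 \div(D^2\psi\nabla\psi-\Delta\psi\nabla\psi)=|D^2\psi|^2-(\Delta\psi)^2,\qquad D^2\psi\nabla\psi=\tfrac12\nabla q-w\nabla w .
\]
Together with~\eqref{eq:psiw}, these identities give
\[
 \div\X_1=g|D^2\psi|^2-t(g'+4tg)q^2-\tfrac12(g''+4tg')qp^2-g'w\nabla w\cdot\nabla\psi .
\]
Hence, by~\eqref{eq:CS},
\begin{equation}\label{eq:I1}
 \Phi^{-2}\div\X_1\ge\tau\big(\tfrac43+\tfrac89\Phi\big)q^2+2\Phi^2qp^2+\tfrac43(2+\Phi)m .
\end{equation}
Next, write $\X_2=(\Phi Hw)\,\Phi\nabla w$. The second equation in~\eqref{eq:psiw} and $\lambda\ge1$ give
\begin{equation}\label{eq:I2}
 \Phi^{-2}\div\X_2\ge(H+4\tau s)n+Hs(q+s)-\big[\tfrac83(1+2\Phi)+4(1-2\Phi)s\big]m .
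\end{equation}
\end{step}

\begin{step}[Reduction to a quadratic form]
Let $\mathcal E$ be the sum of the right-hand sides of~\eqref{eq:I0}, \eqref{eq:I1} and~\eqref{eq:I2}. The terms in $m$ from~\eqref{eq:I1} and~\eqref{eq:I2} add up to
\[
 -4\big(\Phi+(1-2\Phi)s\big)m=-4\big(r(1-s)+\tau s^2\big)m .
\]
Using $p^2=1-s+q$ and $r^2-\Phi^2=\tau s(r+\Phi)$, we obtain the identity
\begin{align*}
 \mathcal E={}&\big[\tau(\tfrac43+\tfrac89\Phi)+2\Phi^2-r^2\big]q^2+\big[H-2\tau(1-s)(r+\Phi)\big]qs+\big[H+2r(1-s)+s^2\big]s^2\\
 &+\big[H+4\tau s-2rp^2-(n-4m)\big]n-4m^2+4(rq-\tau s^2)m .
\end{align*}
By~\eqref{eq:CS} and Young's inequality,
\[
 -4m^2\ge-4\tau sp^2n,\qquad 4(rq-\tau s^2)m\ge-\tau(rq-\tau s^2)^2-4sp^2n .
\]
Therefore $\mathcal E\ge A_1q^2+A_2qs+A_3s^2+Nn$, where
\begin{align*}
 A_1&:=\tau\big(\tfrac43+\tfrac89\Phi\big)+2\Phi^2-(1+\tau)r^2,\\
 A_2&:=H-2\tau\big[(1-s)(r+\Phi)-\tau rs\big],\\
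 A_3&:=H+2r(1-s)+(1-\tau^3)s^2,\\
 N&:=\tfrac43(1+\Phi)+6\tau s-(2\Phi+6\tau s+4s)p^2-(n-4m).
\end{align*}
\end{step}

\begin{step}[$N$ is positive]
Expanding the squares and then using~\eqref{eq:P1}, we find
\[
 n-4m=\tfrac54|\nabla w-tw\nabla\psi|^2+\tau sp^2-\tfrac14|\nabla w+3tw\nabla\psi|^2\le1-2s-\tfrac12\Phi p^2+\tau sp^2 .
\]
With Lemma~\ref{lemma:P2}, this gives
\begin{align*}
 N&\ge\tfrac13+\tfrac43\Phi+2s+6\tau s-\big(\tfrac32\Phi+7\tau s+4s\big)\big(\tfrac{13}{12}-\tfrac32s\big)\\
 &=\Phi\big(\tfrac1{24}-\tfrac1{12}s+6s^2\big)+\tau\big(\tfrac13-\tfrac{47}{12}s+\tfrac{33}2s^2\big).
\end{align*}
The two quadratics have discriminants $\frac1{144}-1$ and $\frac{2209}{144}-22$, which are negative. So $N>0$.
\end{step}

\begin{step}[The quadratic form is definite]
Since $s\le1/2$, we have $r\le1-\tau/2$. Thus
\[
 A_1\ge1-\tfrac{16}9\tau+\tfrac{67}{36}\tau^2-\tfrac14\tau^3\ge1-\tfrac{16}9\tau+\tfrac{29}{18}\tau^2\ge\tfrac{133}{261}>\tfrac12 .
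\]
Since $1-s\ge\tau s$, the bracket in $A_2$ lies between $0$ and $r+\Phi=2\Phi+\tau s$. Hence
\[
 H\ge A_2\ge\tfrac43-4\tau\Phi>0 .
\]
Moreover, $H-\frac23r=\frac43+\frac23\Phi+\frac43\tau s\le2$. So $H\le2+\frac23r\le\frac83$, and
\[
 A_2^2\le H^2\le2H+\tfrac{16}9r\le2(H+r)\le2A_3 .
\]
Finally, $A_3\ge4/3$. These bounds give $A_1q^2+A_2qs+A_3s^2\ge c(q^2+s^2)$ for an absolute constant $c>0$. This proves~\eqref{eq:goal}.\qedhere
\end{step}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We keep the notation of Section~\ref{sec:prelim} and assume $\lambda\ge1$. We first transfer Proposition~\ref{prop:key} to the maps $v_\eps$.

\begin{prop}\label{prop:equip}
For every compact set $K\subset B$,
\[
 \int_K\Big\{\Big|\delta|\nabla v_1|^2-\frac{(1-v_1^2)^2}\delta\Big|+\frac{v_2^2}\delta+\delta|\nabla v_2|^2\Big\}\longrightarrow0 .
\]
\end{prop}

\begin{proof}
\setcounter{step}{0}
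\begin{step}[The inequality at the scale $\delta$]
Fix $L>1$ and let $\theta_L(y):=\frac3{\pi L^2}(1-|y|/L)_+$. Then $\int\theta_L=1$ and $|\nabla\theta_L|\le L^{-3}$. We claim that, for small $\eps$ and all $x\in\overline B$, the map $U:=v_\eps(x+\delta\,\cdot)$ satisfies
\begin{equation}\label{eq:local}
 c_0\int\theta_L\,G(U)\le\int\theta_L\det T(U)+\frac{C_0+1}{L^3}\int_{\{|y|<L\}}e(U).
\end{equation}
Otherwise, by Lemma~\ref{lemma:red}(i), a sequence of maps $U^j$ violating~\eqref{eq:local} converges in $C^1_{\rm loc}$ to a bounded entire solution $U^\infty$.

If $U^\infty$ has positive energy in $\{|y|<L\}$, then by Proposition~\ref{prop:key} it satisfies~\eqref{eq:local} strictly. So does $U^j$ for large $j$. If it has zero energy there, then $e(U^j)\to0$ uniformly in this ball. Since $G(U^j)+|\det T(U^j)|\le Ce(U^j)^2$, inequality~\eqref{eq:local} again holds for large $j$. This proves the claim.
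\end{step}

\begin{step}[Averaging]
Let
\[
 G_\eps:=\delta^{-1}\Big[v_2^4+\big(\delta^2|\nabla v_1|^2-(1-v_1^2)^2\big)^2\Big].
\]
Take $\chi\in C_c^\infty(B,[0,1])$ equal to $1$ near $K$, and let $\chi_\eps(z):=\int\theta_L(y)\chi(z-\delta y)\,\d y$. For small $\eps$, the function $\chi_\eps$ is supported in $B$, equals $1$ on $K$, and is bounded in $C^1$. Multiplying~\eqref{eq:local} by $\chi(x)/\delta$ and integrating in $x$, we obtain
\[
 c_0\int_KG_\eps\le\delta\int_B\chi_\eps\det T_\eps+\frac{\pi(C_0+1)}L\int_Be_\eps .
\]
The first term on the right tends to zero by Lemma~\ref{lemma:det}. Since $L$ is arbitrary, $\int_KG_\eps\to0$.
\end{step}

\begin{step}[Conclusion]
Let $h_\eps$ be the sum of the first two terms of the integrand in the statement. Then $h_\eps\le Ce_\eps$ and $h_\eps\le(2G_\eps/\delta)^{1/2}$. By the energy bound, the set $B\cap\{d(v)\ge\eta\}$ has measure at most $C_\eta\delta$. Therefore
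\[
 \int_Kh_\eps\le C\int_{K\cap\{d(v)<\eta\}}e_\eps+\Big(2C_\eta\int_KG_\eps\Big)^{1/2},
\]
and $\int_Kh_\eps\to0$ by Lemma~\ref{lemma:tail}. Finally, Lemma~\ref{lemma:red}(iv) with $\xi=\chi v_2\e_2$ gives
\[
 \int\chi\,\delta|\nabla v_2|^2\le C\int\chi\,\frac{v_2^2}\delta+\mathrm o(1).
\]
The right-hand side tends to zero by what we have just proved, applied on $\spt\chi$.\qedhere
\end{step}
\end{proof}

Since $|W(v)-(1-v_1^2)^2|\le Cv_2^2$, Proposition~\ref{prop:equip} shows that
\begin{equation}\label{eq:three}
 \delta|\nabla v|^2,\quad \delta^{-1}W(v),\quad\delta^{-1}(1-v_1^2)^2\qquad\text{differ by }\mathrm o(1)\text{ in }L^1_{\rm loc}(B).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement~\eqref{eq:equip} follows from Proposition~\ref{prop:equip}, \eqref{eq:three}, Lemma~\ref{lemma:red}(ii) and a finite covering of $K$.

Let $x_0$ be a regular point and let $B$ be a small ball centred at $x_0$. Choose orthonormal coordinates in which $x_0=0$ and $\Sing\cap B=\{x_2=0\}\cap B$, with $\dens$ constant on this segment. Fix a square $S=[-r_0,r_0]^2\subset B$. The map $v_\star$ is constant on each side of the segment, and its two values differ exactly when $\M_\star$ jumps. By Lemma~\ref{lemma:red}(ii) and~\eqref{eq:three},
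\[
 \delta^{-1}(1-v_1^2)^2\rightharpoonup^*\Theta\,\H^1\mres\{x_2=0\},\qquad\text{where }\Theta:=\frac43\,\frac{\dens(x_0)}{\sigma_\beta}>0 .
\]
We must show that $\Theta\in\frac43\mathbb N$.

Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. For $0<\ell<r_0/2$, set $\chi_\ell(x_2):=\chi(x_2/\ell)$. We will use the two facts
\begin{equation}\label{eq:strip}
 \int_{S\cap\{|x_2|<2\ell\}}|\TT_\eps-T_\eps|\le C\sqrt\ell,\qquad\int_{S\cap\{|x_2|\ge\ell\}}e_\eps\to0 .
\end{equation}

\setcounter{step}{0}
\begin{step}[The tangential energy vanishes]
Test $\div\TT_\eps=0$ with the field $\xi(x_1)\,x_2\chi_\ell(x_2)\,\e_2$, where $\xi\in C_c^\infty(-r_0,r_0)$. By~\eqref{eq:strip} and the energy bound,
\[
 \limsup_{\eps\to0}\Big|\int_S\xi\,(T_\eps)_{22}\Big|\le C\sqrt\ell ,
\]
and $\ell$ is arbitrary. Now $(T_\eps)_{22}=2\delta|\partial_1v|^2+\delta^{-1}W(v)-\delta|\nabla v|^2$. By~\eqref{eq:three}, after decreasing $r_0$, we obtain $\delta|\partial_1v|^2\to0$ in $L^1(S)$.
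\end{step}

\begin{step}[The energy of the slices converges]
For $|x_1|<r_0$, let
\[
 g_\eps(x_1):=\int_{-r_0}^{r_0}\frac{(1-v_1^2)^2}\delta\,\d x_2,\qquad k_{\eps,\ell}(x_1):=\frac12\int_{-r_0}^{r_0}(\TT_\eps)_{11}\,\chi_\ell\,\d x_2 .
\]
Since $k_{\eps,\ell}'=\frac12\int(\TT_\eps)_{12}\chi_\ell'\,\d x_2$, the functions $k_{\eps,\ell}$ are bounded in $W^{1,1}$ for fixed $\ell$. By Step~1 and~\eqref{eq:three}, $(T_\eps)_{11}-2\delta^{-1}(1-v_1^2)^2\to0$ in $L^1(S)$. Hence~\eqref{eq:strip} gives
\[
 \limsup_{\eps\to0}\|g_\eps-k_{\eps,\ell}\|_{L^1}\le C\sqrt\ell .
\]
It follows that $(g_\eps)$ is precompact in $L^1$. Its distributional limit is $\Theta$, so $g_\eps\to\Theta$ in $L^1(-r_0,r_0)$.

By this and Proposition~\ref{prop:equip} with Step~1, we may pass to a subsequence such that, for almost every $x_1$, the slice $z_\eps:=v_1(x_1,\cdot)$ satisfies
\begin{equation}\label{eq:slice}
 \int_{-r_0}^{r_0}\frac{(1-z_\eps^2)^2}\delta\to\Theta,\qquad\int_{-r_0}^{r_0}\Big|\delta(z_\eps')^2-\frac{(1-z_\eps^2)^2}\delta\Big|\to0 .
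\end{equation}
\end{step}

\begin{step}[Counting the layers]
By Lemma~\ref{lemma:red}(i) and Lemma~\ref{lemma:P1}, $v_1^2+2v_2^2\le1+\mathrm o(1)$ uniformly in $S$. For $\eta\in(0,1)$ and small $\eps$, the inequality $|v_1|\ge1-\eta$ therefore implies $d(v)<2\sqrt\eta$. By Lemma~\ref{lemma:tail},
\[
 \omega(\eta):=\limsup_{\eps\to0}\int_{S\cap\{|v_1|\ge1-\eta\}}\frac{(1-v_1^2)^2}\delta\longrightarrow0\qquad\text{as }\eta\to0 .
\]
Fix $\eta$. By Fatou's lemma, there are a slice satisfying~\eqref{eq:slice} and a further subsequence such that
\[
 \int_{\{|z_\eps|\ge1-\eta\}}\frac{(1-z_\eps^2)^2}\delta\le\frac{\omega(\eta)}{r_0}+\eta .
\]

We claim that, for small $\eps$, $z_\eps'$ does not vanish on $\{|z_\eps|\le1-\eta\}$. If it did, we could blow up at such a zero by Lemma~\ref{lemma:red}(i). The limit $U$ would satisfy $\partial_2U_1(0)=0$ and $|U_1(0)|\le1-\eta$. By~\eqref{eq:slice}, it would also satisfy $(\partial_2U_1)^2=(1-U_1^2)^2$ on a vertical half-line issuing from $0$. This is impossible.

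Moreover, $z_\eps(\pm r_0)$ tends to $(v_\star)_1(x_1,\pm r_0)\in\{-1,1\}$. Consequently $\{|z_\eps|<1-\eta\}$ consists of a finite number $N_\eps$ of intervals, and $z_\eps$ maps each of them monotonically onto $(\eta-1,1-\eta)$. The number $N_\eps$ is odd exactly when $\M_\star$ jumps. By~\eqref{eq:slice} and the inequality $|xy-y^2|\le|x^2-y^2|$ for $x,y\ge0$,
\[
 \int_{\{|z_\eps|<1-\eta\}}\frac{(1-z_\eps^2)^2}\delta=\int_{\{|z_\eps|<1-\eta\}}(1-z_\eps^2)|z_\eps'|+\mathrm o(1)=N_\eps\int_{\eta-1}^{1-\eta}(1-z^2)\,\d z+\mathrm o(1).
\]
Thus, for every $\eta$, there is an integer $N$ of the stated parity with
\[
 \Big|\Theta-N\int_{\eta-1}^{1-\eta}(1-z^2)\,\d z\Big|\le\frac{\omega(\eta)}{r_0}+\eta .
\]
Letting $\eta\to0$, we conclude that $\dens(x_0)/\sigma_\beta=\frac34\Theta$ is an integer of that parity. Regular points have full $\H^1$-measure in $\Sing$, so $\sigma_\beta^{-1}\mathbb V_\star$ is integral.\qedhere
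\end{step}
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We now assume $0<\lambda<1$ and set $\gamma:=\frac12\sqrt\lambda\,(3-\lambda)$. This quantity increases strictly from $0$ to $1$ as $\lambda$ runs through $(0,1)$, and $\gamma\sigma_\beta=\sB$. The Bloch wall of~\cite{BG} is
\[
 b(y):=\big(\tanh(\sqrt\lambda\,y),\ \sqrt{1-\lambda}\,\sech(\sqrt\lambda\,y)\big).
\]
Its minimality is known; a proof in elliptic coordinates is given in~\cite{WB}. We use a cubic calibration of the type considered in~\cite{BNRT}. For
\[
 F(v):=\gamma\big(v_1-\tfrac13v_1^3\big)-\tfrac12\sqrt\lambda\,v_1v_2^2,
\]
direct expansion gives
\begin{equation}\label{eq:calib}
 W(v)=|\nabla F(v)|^2+\frac{4-\lambda}4\big((1-\lambda)(1-v_1^2)-v_2^2\big)^2 .
\end{equation}
The last term vanishes along $b$, and $b'=\nabla F(b)$. Since $F(\e_1)-F(-\e_1)=\frac43\gamma$, we have
\begin{equation}\label{eq:Bloch}
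 c_\beta\int_\R e(b)=c_\beta\cdot\tfrac83\gamma=2\sB .
\end{equation}
The Ising wall $(\tanh y,0)$ gives $2\sigma_\beta$ instead.

Passing to a subsequence, let $\alpha_\star$ be the weak$^*$ limit of $\frac\eps2|\nabla\M_\eps|^2$.

\begin{lemma}\label{lemma:lower}
Let $I\subset B\cap\{x_2=0\}$ be a closed segment. Suppose that $v_\star(x_1,-x_2)=-v_\star(x_1,x_2)$ almost everywhere near $I$. Then
\[
 \big(\alpha_\star(I)\,\zeta_\star(I)\big)^{1/2}\ge\sB\,|I| .
\]
In particular $(\alpha_\star+\zeta_\star)(I)\ge2\sB|I|$, and equality forces $\zeta_\star(I)=\sB|I|$. If $v_{\eps,2}\equiv0$, the same statements hold with $\sigma_\beta$ in place of $\sB$.
\end{lemma}

\begin{proof}
Along a subsequence, for almost every small $\ell$, the traces $v_\eps(\cdot,\pm\ell)$ converge in $L^1(I)$ to opposite wells. Let $\mathcal R:=I\times[-\ell,\ell]$. By~\eqref{eq:calib}, the Cauchy-Schwarz inequality and Lemma~\ref{lemma:red}(ii),
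\[
 \tfrac43\gamma|I|\le\liminf_{\eps\to0}\int_{\mathcal R}|\partial_2(F\circ v)|\le\liminf_{\eps\to0}\int_{\mathcal R}\sqrt{W(v)}\,|\nabla v|\le c_\beta^{-1}\big(\alpha_\star(\mathcal R)\,\zeta_\star(\mathcal R)\big)^{1/2}.
\]
Let $\ell\to0$ to obtain the first claim. The second follows from the inequality of arithmetic and geometric means. If $v_{\eps,2}\equiv0$, use $v_1-\frac13v_1^3$ in place of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\setcounter{step}{0}
\begin{step}[Minimisers]
Choose coordinates near a regular point as in Section~\ref{sec:main}. Let $U$ be the profile whose limits at $\pm\infty$ are the two values of $v_\star$: it is $b$ or $-b$ if they differ, and a constant otherwise. Fix an open interval $J\csubset(-r_0,r_0)$ and $\ell<r_0$, and let $\mathcal R:=J\times(-\ell,\ell)$.

Take cut-off functions $\chi_1\in C_c^1(J,[0,1])$ and $\chi_2\in C^1_c((-\ell,\ell),[0,1])$. We require $\chi_1=1$ at distance at least $\delta$ from $\partial J$, with $|\chi_1'|\le C/\delta$, and $\chi_2=1$ on $[-\ell/2,\ell/2]$, with $|\chi_2'|\le C/\ell$. Set
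\[
 \tilde v:=v+\chi_1(x_1)\chi_2(x_2)\big(U(x_2/\delta)-v\big).
\]
We estimate the energy $\int(\delta|\nabla\tilde v|^2+\delta^{-1}W(\tilde v))$ on three parts of $\mathcal R$.
\begin{itemize}
\item The two lateral strips of width $\delta$ contribute at most $C\ell$, by Lemma~\ref{lemma:red}(i).
\item In the rest of $\{|x_2|\ge\ell/2\}$, the maps $v$ and $U(x_2/\delta)$ tend uniformly to the same well and their energies tend to zero. Since $W$ is comparable to $d^2$ near the wells, this part contributes $\mathrm o(1)$.
\item The remaining part contributes at most $|J|\int_\R e(U)$.
\end{itemize}
For fixed $\Q_\eps$, the functional $\F_\eps$ differs from $\int(\frac\eps2|\nabla\M|^2+\frac1\eps V(\M))$ by a constant. By minimality and Lemma~\ref{lemma:red}(ii),
\[
 (\alpha_\star+\zeta_\star)(\mathcal R)\le c_\beta|J|\int_\R e(U)+C\ell .
\]
Let $\ell\to0$. Since $\dens>0$, the profile $U$ is not constant, so $v_\star$ changes sign. By~\eqref{eq:Bloch}, $\alpha_\star+\zeta_\star\le2\sB\H^1$ on the segment. Lemma~\ref{lemma:lower} now gives $\dens=\sB$, which proves (i).
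\end{step}

\begin{step}[Symmetric critical points in the disc]
Let $\Omega$ and $\nb$ be as in (ii), so that $\Qb$ is constant. Let $\mathcal A$ be the set of $W^{1,2}$ pairs with $\Q=\Qb$ on $\partial\Omega$, such that $M_1,Q_{12}$ are odd in $x_2$ and $M_2,Q_{11}$ are even in $x_2$. By the direct method, $\F_\eps$ has a minimiser $(\Q_\eps,\M_\eps)$ in $\mathcal A$.

The class $\mathcal A$ is the fixed set of a linear involution that preserves $\F_\eps$ and $\Qb$. The first variation vanishes on symmetric variations by minimality, and on antisymmetric ones by invariance. So $(\Q_\eps,\M_\eps)$ is a critical point with mixed conditions.

For a radial $\chi\in C_c^\infty(\Omega)$, the pair $\big((1+\eps\kappa_\star\chi)\Qb,\ a\,b(x_2/\delta)\big)$ belongs to $\mathcal A$. By~\eqref{eq:f} and~\eqref{eq:Bloch}, its energy tends to $4\sB+\kappa_\star^2\int_\Omega(1-\chi)^2$. Since $\chi$ is arbitrary,
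\begin{equation}\label{eq:upper}
 \limsup_{\eps\to0}\F_\eps(\Q_\eps,\M_\eps)\le4\sB .
\end{equation}
In particular the sequence is admissible, $\mu_\star=0$, and $(\alpha_\star+\zeta_\star)(\Omega)\le4\sB$.
\end{step}

\begin{step}[Identification of the limit]
By~\eqref{eq:upper}, the unit-norm map $\Q_\star$ belongs to $W^{1,2}(\Omega)$ and has trace $\Qb$. It therefore has a phase $\varphi_\star\in W^{1,2}(\Omega)$ whose trace lies in $\pi\mathbb Z$, and hence is constant. By Theorem~\ref{thm:CDS}(i), $\varphi_\star$ is harmonic. Thus $\Q_\star\equiv\Qb$.

In any ball $B\csubset\Omega$ centred at the origin, we may then choose $\varphi_\eps\to0$ uniformly. Since $\sin2\varphi_\eps$ is odd in $x_2$, so are $\varphi_\eps$, $v_{\eps,1}$ and $v_\star$. Lemma~\ref{lemma:lower} applies to every closed segment of $D$ and gives $\alpha_\star+\zeta_\star\ge2\sB\,\H^1\mres D$. The right-hand side has mass $4\sB$, so the two measures are equal. The equality case of the lemma yields $\zeta_\star=\sB\,\H^1\mres D$.

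For the second sequence, minimise in the subclass of $\mathcal A$ where $M_2=Q_{12}=0$. This is the fixed set of a further symmetry of $\F_\eps$, so the minimisers are again critical points. Repeat Steps~2 and~3 with the Ising wall in place of $b$. Now $\varphi_\eps\equiv0$ and $v_{\eps,2}\equiv0$ in $B$, and the last assertion of Lemma~\ref{lemma:lower} gives $\zeta_\star=\sigma_\beta\,\H^1\mres D$.\qedhere
\end{step}
\end{proof}

\begin{remark}\label{rk:dirichlet}
Consider minimisers under Dirichlet conditions, with $\nb$ of non-zero degree. They are admissible by~\cite[Remark~1]{CDS1}. By~\cite[Theorem~2.1(ii)]{CMSW}, $\Q_\star$ has a non-orientable singular point. The map $\M_\star$ cannot be continuous along any small circle around this point, so every such circle meets $\Sing$, by Theorem~\ref{thm:CDS}(iii). Hence $\H^1(\Sing)>0$, and Theorem~\ref{thm:sharp}(i) shows that $\sigma_\beta^{-1}\mathbb V_\star$ is not integral.
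\end{remark}

\begin{remark}
The line tension $2\sigma_\beta$ in the renormalised energy of~\cite[Theorem~2.1(vi)]{CMSW} is that of the Ising wall. By~\eqref{eq:calib} and~\eqref{eq:Bloch}, for $\sqrt2\beta<1/3$ the optimal cost of a transition is the smaller number $2\sB$, so that constant should be modified in this range. We have not used it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BNRT} D.~Bazeia, J.~R.~S. Nascimento, R.~F. Ribeiro, D.~Toledo, \emph{Soliton stability in systems of two real scalar fields}, J. Phys. A 30 (1997), 8157--8166.

\bibitem{B} F.~Bethuel, \emph{Asymptotics for two-dimensional vectorial Allen-Cahn systems}, Acta Math.; arXiv:2003.10189.

\bibitem{BLO} F.~Bethuel, D.~Liu, R.~Oliver-Bonafoux, \emph{Pseudo-profiles for vectorial Allen-Cahn systems}, arXiv:2611.17611.

\bibitem{Bisht} K.~Bisht, V.~Banerjee, P.~Milewski, A.~Majumdar, \emph{Magnetic nanoparticles in a nematic channel: a one-dimensional study}, Phys. Rev. E 100 (2019), 012703.

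\bibitem{BG} L.~N. Bulaevskii, V.~L. Ginzburg, \emph{Temperature dependence of the shape of the domain wall in ferromagnetics and ferroelectrics}, Soviet Phys. JETP 18 (1964), 530.

\bibitem{CDS1} G.~Canevari, F.~L. Dipasquale, B.~Stroffolini, \emph{The formation of gradient-driven singular structures of codimension one and two in two-dimensions: the case study of ferronematics. Part~I: Energy estimates and compactness results}, arXiv:2505.07506.

\bibitem{CDS2} G.~Canevari, F.~L. Dipasquale, B.~Stroffolini, \emph{The formation of gradient-driven singular structures of codimension one and two in two-dimensions: the case study of ferronematics. Part~II: Refined structure of the energy-concentration set}, arXiv:2606.12644.

\bibitem{CMSW} G.~Canevari, A.~Majumdar, B.~Stroffolini, Y.~Wang, \emph{Two-dimensional ferronematics, canonical harmonic maps and minimal connections}, Arch. Ration. Mech. Anal. 247 (2023). Statements are numbered as in arXiv:2208.01586.

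\bibitem{DT} F.~L. Dipasquale, Y.~Tonegawa, \emph{Ferronematics: integrality of the limiting interface in the strong coupling regime}, arXiv:2606.15787.

\bibitem{HT} J.~E. Hutchinson, Y.~Tonegawa, \emph{Convergence of phase interfaces in the van der Waals-Cahn-Hilliard theory}, Calc. Var. Partial Differential Equations 10 (2000), 49--84.

\bibitem{Modica} L.~Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{NT} Y.~Nagase, Y.~Tonegawa, \emph{A singular perturbation problem with integral curvature bound}, Hiroshima Math. J. 37 (2007), 455--489.

\bibitem{RS} M.~R\"oger, R.~Sch\"atzle, \emph{On a modified conjecture of De Giorgi}, Math. Z. 254 (2006), 675--714.

\bibitem{Serre} D.~Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

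\bibitem{Smyrnelis} P.~Smyrnelis, \emph{Gradient estimates for semilinear elliptic systems and other related results}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015); arXiv:1401.4847.

\bibitem{WB} S.~R. Woodford, I.~V. Barashenkov, \emph{Stability of the Bloch wall via the Bogomolnyi decomposition in elliptic coordinates}, arXiv:0803.2299.

\end{thebibliography}

\end{document}
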